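\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{cor}{Corollary}
\newtheorem*{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}
\newcommand{\mmod}{\text{-}\mathrm{mod}}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{A short proof of cuspidal reduction for rational Cherednik algebras at $t=0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

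\begin{abstract}
\noindent By a theorem of Bellamy, the fibre of a rational Cherednik algebra at $t=0$ over any point of its centre is a matrix algebra over a cuspidal fibre for a parabolic subgroup. We give a short proof of this theorem and of its $W$-equivariant refinement. The two centres are compared inside the Dunkl embedding, and symplectic leaves are compared through the rank of the Poisson bracket at a single point.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}\label{sec:intro} Let $W$ be a finite complex reflection group acting on a vector space $\h$. At $t=0$ the rational Cherednik algebra $H_{0,\bc}(W,\h)$ is finite over its centre, and the spectrum $X_{\bc}(W,\h)$ of the centre is a Poisson variety (definitions are recalled in Section \ref{sec:prelim}). A point $\chi$ of this variety, with maximal ideal $\mf{m}_\chi$, determines the finite dimensional algebra
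\[
H_{\bc,\chi} := H_{0,\bc}(W,\h)\,/\,\mf{m}_\chi H_{0,\bc}(W,\h).
\]
Both $\chi$ and $H_{\bc,\chi}$ are called \textit{cuspidal} when $\{\chi\}$ is a symplectic leaf. The purpose of this note is to give a short proof of the following two results of Bellamy \cite{Be}, which reduce every fibre to a cuspidal one.

\begin{thm}
Suppose that $\chi \in X_{\bc}(W,\h)$ lies on a symplectic leaf of dimension $2l$. Then one can find a parabolic subgroup $W_b$ of rank $\dim \h - l$, and a cuspidal point $\psi$ for $W_b$ at the restricted parameter $\bc'$, for which
\[
H_{\bc,\chi} \simeq \Mat_{|W/W_b|}(H_{\bc',\psi}).
\]
\end{thm}

\begin{cor}
In this situation there is an equivalence $\Phi : H_{\bc',\psi}\mmod \to H_{\bc,\chi}\mmod$ such that the $W$-module underlying $\Phi(M)$ is isomorphic to $\Ind_{W_b}^W M$ for every $M$.
\end{cor}

\subsection{} The proof in \cite{Be} begins with the isomorphism of completions due to Bezrukavnikov and Etingof \cite[Theorem 3.2]{BE}. It is shown there that this induces a Poisson isomorphism of centres, using the filtrations on the two completions and the theory of maximal orders. Leaves are then carried across by following Poisson primitive ideals, and their heights, through completion. Finally the theorem of Brown and Gordon \cite[Theorem 4.2]{BG}, that the fibres are constant along leaves, is applied and made equivariant by a calculation in Darboux coordinates. Losev \cite[Theorem 1.4.1]{Lo} proved the theorem for all symplectic reflection algebras, by a considerably longer argument with sheaves of completed algebras. Bonnaf\'e \cite{Bo} extended the accompanying classification of leaves to fixed point varieties.

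We keep the outline of \cite{Be}: complete at a point $b \in \h$, count dimensions, and move along the leaf. Three changes remove most of the work.
\begin{enumerate}
\item Both completed algebras are placed in one skew group ring, by means of Dunkl operators. The isomorphism of centres is then multiplication by an idempotent of a commutative Poisson algebra, so it visibly respects brackets.
\item No leaf or prime ideal is transported. We compare only the rank of the bracket at a point, which depends on nothing more than the first order neighbourhood of that point.
\item To move along a leaf we integrate a derivation with values in one fixed fibre. This needs no vector bundle on the leaf, and equivariance comes for free.
\end{enumerate}
Beyond elementary commutative algebra and analysis, the inputs are the PBW theorem, the commutativity of Dunkl operators, Steinberg's theorem on stabilizers and the definition of a symplectic leaf. We do not assume any result of \cite{Be} or \cite{Lo}, the two theorems of \cite{BE} and \cite{BG} quoted above, or the finiteness or algebraicity of the leaves.

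\subsection{} Several of the ideas below are borrowed. Lemma \ref{lem:matrix} is the Bezrukavnikov--Etingof isomorphism at $t=0$. Its proof carries out the remark following \cite[Theorem 3.2]{BE}, which goes back to \cite{Et}, that the terms of a Dunkl operator which are regular at $b$ may be discarded. The model for such isomorphisms is Lusztig's \cite[Theorem 8.6]{Lu}. Lemma \ref{lem:flow} is the equivariant form \cite[Corollary 5.4]{Be} of the Brown--Gordon theorem, and the idea of lifting Hamiltonian flows is due to De Concini and Lyubashenko \cite{DL}. The count in (\ref{thm:main}) is a pointwise version of the one in \cite[Proposition 4.8]{Be}.

\section{The rational Cherednik algebra and its centre}\label{sec:prelim}

\subsection{Definitions and notation} Let $n = \dim \h$ and let $\mc{S}$ be the set of reflections in $W \subset GL(\h)$. We allow $\h^W \neq 0$. For $s \in \mc{S}$ choose $\alpha_s \in \h^*$ and $\alpha_s^\vee \in \h$ spanning the images of $s-1$, with $\alpha_s(\alpha_s^\vee)=2$, and write $s(\alpha_s) = \lambda_s \alpha_s$. The hyperplane fixed by $s$ is $\Ker \alpha_s$. Let $\bc : \mc{S} \to \C$ be constant on conjugacy classes and let $\bt$ be a central indeterminate. The $\C[\bt]$-algebra $H_{\bt,\bc}(W,\h)$ is obtained from $T(\h \oplus \h^*)[\bt] \rtimes W$ by imposing
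\[
[x,x'] = [y,y'] = 0, \qquad [x,y] = \bt\, x(y) - \sum_{s \in \mc{S}} \bc(s)\, \alpha_s(y)\, x(\alpha_s^\vee)\, s
\]
for $x,x' \in \h^*$ and $y,y' \in \h$. The PBW theorem \cite[Theorem 1.3]{EG} states that multiplication identifies $\C[\bt] \otimes \C[\h] \otimes \C W \otimes \C[\h^*]$ with $H_{\bt,\bc}(W,\h)$. We write $H = H_{0,\bc}(W,\h)$ for the quotient by $\bt$, and $Z = Z_{\bc}(W,\h)$ for the centre of $H$. The relations show that $x \mapsto x$, $y \mapsto -y$, $w \mapsto w$ is an isomorphism of $\C[\bt]$-algebras
\begin{equation}\label{eq:swap}
H_{\bt,\bc}(W,\h) \simeq H_{\bt,\bc}(W,\h^*).
\end{equation}

\subsection{The Dunkl embedding}\label{sec:dunkl} Put $\delta = \prod_{s} \alpha_s^{|W|} \in \C[\h]^W$. Let $\mc{D}_{\bt}$ be the $\C[\bt]$-algebra of differential operators generated by $\C[\h][\delta^{-1}]$ and the operators $p_y = -\bt\, \partial_y$, for $y \in \h$. If $x_1, \dots, x_n$ is a basis of $\h^*$ and $p_1, \dots, p_n$ are the operators given by the dual basis, then $[x_i,p_j] = \bt\,\delta_{ij}$ and
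\[
P := \mc{D}_{\bt}/\bt\,\mc{D}_{\bt} = \C[\h][\delta^{-1}][p_1, \dots, p_n].
\]
The Dunkl operators
\begin{equation}\label{eq:dunkl}
D_y = p_y - \sum_{s \in \mc{S}} \frac{2\bc(s)}{1-\lambda_s}\, \frac{\alpha_s(y)}{\alpha_s}\,(s-1)
\end{equation}
commute, and $x \mapsto x$, $w \mapsto w$, $y \mapsto D_y$ is a homomorphism $H_{\bt,\bc}(W,\h) \to \mc{D}_{\bt} \rtimes W$; see \cite{DO} and \cite[Proposition 4.5]{EG}. Its reduction modulo $\bt$ is injective, as one sees from the PBW theorem by taking leading terms in the $p_i$. From now on we regard $H$ as a subalgebra of $P \rtimes W$.

Since $P$ is a domain and $W$ acts faithfully on $\h$, an element of $P \rtimes W$ that commutes with $\C[\h]$ lies in $P$. Hence $Z = H \cap P^W$. In particular $\C[\h]^W \subset Z$, and then $\C[\h^*]^W \subset Z$ by (\ref{eq:swap}). By the PBW theorem $H$, and therefore $Z$, is a finite module over $\C[\h]^W \otimes \C[\h^*]^W$. Writing $X = X_{\bc}(W,\h) = \Spec Z$, we obtain a finite morphism
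\[
\Upsilon = (\pi_1,\pi_2) : X \longrightarrow \h/W \times \h^*/W.
\]
Points of $X$ are always closed points, and are identified with characters $Z \to \C$.

\subsection{The Poisson bracket and its rank}\label{sec:rank} Given $z \in Z$, choose a lift $\tilde z \in H_{\bt,\bc}(W,\h)$. After averaging we may assume that $\tilde z$ commutes with $W$. For $a \in H$ with lift $\tilde a$, set
\[
\xi_z(a) = \bt^{-1}[\tilde z,\tilde a] \bmod \bt .
\]
Then $\xi_z$ is a derivation of $H$ with $\xi_z(w)=0$ for all $w \in W$. Like any derivation, it preserves the centre, and the Poisson bracket on $Z$ is $\{z,u\} = \xi_z(u)$. As $z$ and $u$ are central in $P \rtimes W$, this bracket can be computed from arbitrary lifts of $z$ and $u$ to $\mc{D}_{\bt} \rtimes W$. Choosing lifts in $\mc{D}_{\bt}$, we find that it is the restriction of the standard bracket on $P$,
\begin{equation}\label{eq:bracket}
\{z,u\} = \sum_{i=1}^n \left( \frac{\partial z}{\partial x_i} \frac{\partial u}{\partial p_i} - \frac{\partial z}{\partial p_i} \frac{\partial u}{\partial x_i} \right).
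\end{equation}

For $\chi \in X$, let $\rk \chi$ be the rank of the alternating form $(z,u) \mapsto \chi(\{z,u\})$ on $Z$. This is the dimension of the space of Hamiltonian vectors $\chi \circ \xi_z|_Z$ at $\chi$. By construction \cite[\S 3.5]{BG}, a symplectic leaf $\mc{L}$ is a connected complex manifold, immersed in $X$, whose tangent space at each point is the space of Hamiltonian vectors. Thus $\dim \mc{L} = \rk \chi$ for all $\chi \in \mc{L}$, and $\chi$ is cuspidal exactly when $\rk \chi = 0$. Moreover, any two points of $\mc{L}$ are joined by a finite chain of integral curves of the vector fields $\xi_z$, because the classes of this equivalence relation are open in $\mc{L}$ by the inverse function theorem.

\subsection{Parabolic subgroups}\label{sec:para} A parabolic subgroup is the stabilizer $K = W_b$ of a point $b \in \h$. By \cite[Theorem 1.5]{St} it is generated by the reflections it contains, which are the $s \in \mc{S}$ with $\alpha_s(b)=0$. Let $\bc'$ be the restriction of $\bc$ to these reflections, and let $\mf{t}$ be the $K$-stable complement to $\h^K$ in $\h$. The rank of $K$ is $\dim \mf{t} = n - \dim \h^K$. The defining relations give
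\[
H_{\bt,\bc'}(K,\h) = H_{\bt,\bc'}(K,\mf{t}) \otimes_{\C[\bt]} H_{\bt,0}(\{1\},\h^K).
\]
At $\bt=0$ the second factor is the ring of functions on the symplectic vector space $\h^K \times (\h^K)^*$. Therefore, if $\chi' \in X_{\bc'}(K,\h)$ restricts to $\psi \in X_{\bc'}(K,\mf{t})$, then
\begin{equation}\label{eq:split}
H_{\bc',\chi'} \simeq H_{\bc',\psi} \qquad \text{and} \qquad \rk \chi' = \rk \psi + 2 \dim \h^K,
\end{equation}
where the isomorphism respects the images of the elements of $K$.

\section{Passing to the stabilizer of a point}

\subsection{} Throughout this section we fix $b \in \h$ and set $K = W_b$. Let $w_1 = 1, w_2, \dots, w_m$ represent the cosets in $W/K$. Put $R = \C[\h]^W$, let $I \subset R$ be the maximal ideal of the orbit $Wb$, and let $\wh{R}$ be the $I$-adic completion, a flat $R$-module. Define
\[
\wh{Z} = \wh{R} \otimes_R Z, \qquad \wh{H} = \wh{R} \otimes_R H, \qquad \wh{P} = \wh{R} \otimes_R P.
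\]
Since $\C[\h]$ is finite over $R$, we have
\[
\mc{O} := \wh{R} \otimes_R \C[\h] = \prod_{q \in Wb} \mc{O}_q, \qquad \wh{R} = \mc{O}^W, \qquad \wh{P} = \mc{O}[\delta^{-1}][p_1, \dots, p_n],
\]
where $\mc{O}_q$ is the ring of formal power series on $\h$ at $q$. Formula (\ref{eq:bracket}) makes $\wh{P}$ a Poisson algebra. By flatness $\wh{Z} \subset \wh{P}$, and $\wh{H}$ is the subalgebra of $\wh{P} \rtimes W$ generated by $\mc{O}$, $W$ and the $D_y$.

A prime will denote the same objects for $(K,\h,\bc')$ and the point $b$. We use the same $\delta$ for both groups, so that $H' \subset P \rtimes K$. The operator $D'_y$ is given by (\ref{eq:dunkl}) with the sum restricted to $s \in K$. Let $e \in \mc{O}$ be the identity element of the factor $\mc{O}_b$. It commutes with $K$, while $ewe = 0$ for $w \notin K$, and $\sum_i w_i e w_i^{-1} = 1$. As the $K$-orbit of $b$ is a single point,
\[
\wh{R}' = \mc{O}_b^K = e\wh{R}, \qquad \wh{P}' = e\wh{P}, \qquad \wh{P}' \rtimes K = e(\wh{P} \rtimes W)e.
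\]
In this way $\wh{H}'$ becomes the subalgebra of $e(\wh{P} \rtimes W)e$ generated by $\mc{O}_b$, $eK$ and the $eD'_y$.

\subsection{}\label{lem:matrix} The two completed algebras now lie in the same ring and can be compared directly.

\begin{lem}
We have $\wh{H} = \bigoplus_{i,j} w_i \wh{H}' w_j^{-1}$. Hence $\wh{H} \simeq \Mat_m(\wh{H}')$, with matrix units $w_i e w_j^{-1}$, and $e\wh{H}e = \wh{H}'$.
\end{lem}

\begin{proof}
Let $A = \sum_{i,j} w_i \wh{H}' w_j^{-1}$. Since $e w_j^{-1} w_k e$ is $e$ for $j=k$ and zero otherwise, the sum is direct and $A$ is an algebra isomorphic to $\Mat_m(\wh{H}')$. It contains $\mc{O} = \bigoplus_i w_i \mc{O}_b w_i^{-1}$. It also contains each $w = \sum_j w w_j e w_j^{-1}$, because $ww_j \in w_iK$ for some $i$. So both $A$ and $\wh{H}$ contain $\mc{O} \rtimes W$.

If $s \notin K$ then $\alpha_s(b) \neq 0$, so $e/\alpha_s \in \mc{O}_b$. By (\ref{eq:dunkl}),
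\[
eD_y - eD'_y \in \mc{O} \rtimes W \qquad \text{for all } y \in \h.
\]
It follows that $eD'_y \in \wh{H}$, which gives $A \subset \wh{H}$. It also follows that $eD_y \in A$. Then $D_y = \sum_i w_i \, eD_{w_i^{-1}y}\, w_i^{-1}$ belongs to $A$, which gives $\wh{H} \subset A$.
\end{proof}

\subsection{}\label{lem:centre} Next we compare the centres.

\begin{lem}
The algebras $\wh{Z}$ and $\wh{Z}'$ are the centres of $\wh{H}$ and $\wh{H}'$, and they are closed under the bracket \textup{(\ref{eq:bracket})}. The map $z \mapsto ez$ is a Poisson isomorphism $\wh{Z} \to \wh{Z}'$.
\end{lem}

\begin{proof}
Let $g_1, \dots, g_N$ generate the algebra $H$. Then $Z$ is the kernel of the $R$-linear map $H \to H^N$, $a \mapsto ([a,g_i])_i$. By flatness, $\wh{Z}$ is the centre of $\wh{H}$.

Choose algebra generators $f_1, \dots, f_r$ of $R$ that lie in $I$. Any $f \in \wh{R}$ can be written $F(f_1, \dots, f_r)$ for a formal power series $F$, and for $z \in Z$ the chain rule gives
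\[
\{f,z\} = \sum_j (\partial_j F)(f_1, \dots, f_r)\, \{f_j,z\} \in \wh{Z}.
\]
Since also $\{\wh{R},\wh{R}\} = 0$ and $\{Z,Z\} \subset Z$, the Leibniz rule shows that $\wh{Z} = \wh{R}Z$ is closed under the bracket. The same arguments apply to $\wh{Z}'$.

The centre of a matrix algebra consists of the scalar matrices with central entry. So Lemma \ref{lem:matrix} shows that $z \mapsto ez$ is an algebra isomorphism $\wh{Z} \to \wh{Z}'$. It is the restriction of the projection $\wh{P} \to e\wh{P}$ onto a direct factor, and this projection preserves (\ref{eq:bracket}).
\end{proof}

\subsection{}\label{prop:reduction} We now specialize to a point of $X$. No genericity is assumed.

\begin{prop}
Let $\chi \in X$ satisfy $\pi_1(\chi) = Wb$. Then there is a point $\psi \in X_{\bc'}(K,\mf{t})$ with the following properties.
\begin{enumerate}
\item $\rk \chi = \rk \psi + 2\dim \h^K$.
\item $H_{\bc,\chi} \simeq \Mat_m(H_{\bc',\psi})$.
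\item There is an equivalence $\Phi : H_{\bc',\psi}\mmod \to H_{\bc,\chi}\mmod$ with $\Phi(M) \simeq \Ind_K^W M$ as $W$-modules, for all $M$.
\end{enumerate}
\end{prop}

\begin{proof}
Extend $\chi$ to a character of $\wh{Z}$ by $\wh{\chi}(f \otimes z) = f(b)\chi(z)$, and let $\mf{n} = \Ker \wh{\chi}$. We make two observations.
\begin{itemize}
\item[(a)] $\wh{H}/\mf{n}\wh{H} = H_{\bc,\chi}$. This holds because $\wh{H} = \wh{Z} \otimes_Z H$.
\item[(b)] The form $\wh{\chi}(\{ - , - \})$ on $\wh{Z}$ has rank $\rk \chi$. Indeed, its radical contains $\mf{n}^2$ by the Leibniz rule, while $\wh{R} = R + I^2\wh{R}$ implies that $\wh{Z} = Z + \mf{n}^2$.
\end{itemize}
By Lemma \ref{lem:centre} there is a character $\wh{\chi}'$ of $\wh{Z}'$ with $\wh{\chi}'(ez) = \wh{\chi}(z)$ for all $z \in \wh{Z}$. On $\wh{R}' = e\wh{R}$ it is evaluation at $b$. It is therefore the extension, in the above sense, of its restriction $\chi'$ to $Z'$, and (a) and (b) hold for $\chi'$ as well.

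Now (b) and Lemma \ref{lem:centre} give $\rk \chi = \rk \chi'$, while (a) and Lemma \ref{lem:matrix} give $H_{\bc,\chi} \simeq \Mat_m(H_{\bc',\chi'})$. Let $\psi$ be the restriction of $\chi'$ to $Z_{\bc'}(K,\mf{t})$. Then (1) and (2) follow from (\ref{eq:split}).

The isomorphism in (2) identifies $eH_{\bc,\chi}e$ with $H_{\bc',\psi}$, taking $ek$ to $k$ for $k \in K$. Hence $V \mapsto eV$ is an equivalence $H_{\bc,\chi}\mmod \to H_{\bc',\psi}\mmod$, and $V = \bigoplus_i w_i eV \simeq \Ind_K^W eV$ as a $W$-module. We take $\Phi$ to be a quasi-inverse.
\end{proof}

\section{Reduction to cuspidal points}

\subsection{Moving along a leaf}\label{lem:flow} Proposition \ref{prop:reduction} will be applied at one well chosen point of a leaf. The next lemma takes care of the other points.

\begin{lem}
If $\chi_1$ and $\chi_2$ lie on the same leaf $\mc{L}$, then there is an algebra isomorphism $H_{\bc,\chi_1} \simeq H_{\bc,\chi_2}$ that respects the images of the elements of $W$.
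\end{lem}

\begin{proof}
Let $z \in Z$, write $\xi = \xi_z$, and let $\eps \mapsto \chi_\eps$ be an integral curve of $\xi$ in $\mc{L}$, so that $\frac{d}{d\eps}\chi_\eps(u) = \chi_\eps(\xi u)$ for $u \in Z$. By (\ref{sec:rank}) it is enough to produce such an isomorphism between $H_{\bc,\chi_\eps}$ and $B := H_{\bc,\chi_0}$ for all small $\eps$. Let $\varphi : H \to B$ be the quotient map. Since $\xi$ is a derivation,
\[
\varphi_\eps(a) = \sum_{k \ge 0} \frac{\eps^k}{k!}\, \varphi(\xi^k a)
\]
defines an algebra homomorphism $H \to B[[\eps]]$.

These series converge on a common disc. To see this, take algebra generators $g_1, \dots, g_N$ of $H$ and write $\xi(g_i) = Q_i(g_1, \dots, g_N)$, with $Q_i$ a noncommutative polynomial. The series $G_i = \varphi_\eps(g_i)$ form the unique formal solution of
\[
\frac{dG_i}{d\eps} = Q_i(G_1, \dots, G_N), \qquad G_i(0) = \varphi(g_i).
\]
This is a polynomial differential equation in the finite dimensional space $B^N$, so by Cauchy's existence theorem the $G_i$ converge near $0$. Every $\varphi_\eps(a)$ is a polynomial in the $G_i$.

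For each small $\eps \in \C$ we thus have a homomorphism $\varphi_\eps : H \to B$. It agrees with $\varphi$ on $W$, since $\xi$ kills $W$. For $u \in Z$, Taylor's formula gives $\varphi_\eps(u) = \chi_\eps(u) \cdot 1$. Therefore $\varphi_\eps$ induces a homomorphism $H_{\bc,\chi_\eps} \to B$ that respects $W$.

Choose $a_1, \dots, a_d \in H$ whose images under $\varphi$ form a basis of $B$. For small $\eps$ the $\varphi_\eps(a_i)$ are still a basis of $B$, by continuity. Also, by Nakayama's lemma, the $a_i$ span $H_{\bc,\chi}$ for all $\chi$ in a Zariski neighbourhood of $\chi_0$. So for small $\eps$ the map $H_{\bc,\chi_\eps} \to B$ takes a spanning family to a basis, and is an isomorphism.
\end{proof}

\subsection{}\label{thm:main} The following statement contains both the Theorem and the Corollary of (\ref{sec:intro}).

\begin{thm}
Let $\mc{L} \subset X_{\bc}(W,\h)$ be a symplectic leaf of dimension $2l$.
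\begin{enumerate}
\item There is a point $b \in \h$ such that $Wb \in \pi_1(\mc{L})$ and $W_b$ has rank $n-l$.
\item For any such $b$ there is a cuspidal point $\psi \in X_{\bc'}(W_b,\mf{t})$ such that, for every $\chi \in \mc{L}$,
\[
H_{\bc,\chi} \simeq \Mat_{|W/W_b|}(H_{\bc',\psi}),
\]
and there is an equivalence $\Phi : H_{\bc',\psi}\mmod \to H_{\bc,\chi}\mmod$ with $\Phi(M) \simeq \Ind_{W_b}^W M$ as $W$-modules, for all $M$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $Y_k \subset \h/W$ be the set of orbits $Wb$ with $\dim \h^{W_b} \le k$. It is the image of the finitely many subspaces $\h^K$, with $K$ parabolic, that have dimension at most $k$. So $Y_k$ is closed and $\dim Y_k \le k$ (with $Y_{-1} = \emptyset$). Define $Y_k^* \subset \h^*/W$ in the same way.

Every point of $\mc{L}$ has rank $2l$, so Proposition \ref{prop:reduction} (1) shows that $\pi_1(\mc{L}) \subset Y_l$. By the symmetry (\ref{eq:swap}), also $\pi_2(\mc{L}) \subset Y_l^*$. If $\pi_1(\mc{L})$ were contained in $Y_{l-1}$, then $\mc{L}$ would lie in $\Upsilon^{-1}(Y_{l-1} \times Y_l^*)$. This is impossible, because $\Upsilon$ is finite and so that variety has dimension less than $2l$. This proves (1).

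Given $b$ as in (1), choose $\chi_0 \in \mc{L}$ with $\pi_1(\chi_0) = Wb$, and let $\psi$ be the point supplied by Proposition \ref{prop:reduction}. Then $\rk \psi = 2l - 2\dim \h^{W_b} = 0$, so $\psi$ is cuspidal. The proposition gives (2) for $\chi = \chi_0$, and Lemma \ref{lem:flow} extends it to every $\chi \in \mc{L}$.
\end{proof}

\begin{remark}
Condition (1) is the one used in \cite[Proposition 4.8]{Be} to label a leaf by a conjugacy class of parabolic subgroups. The subgroup obtained here therefore belongs to that class.
\end{remark}

\begin{example}
If $\dim \mc{L} = 2n$ then $W_b$ is trivial and $H_{\bc',\psi} = \C$. For $\chi \in \mc{L}$ we find that $H_{\bc,\chi} \simeq \Mat_{|W|}(\C)$, and that its simple module is the regular representation of $W$, in agreement with \cite[Theorem 1.7]{EG}.
\end{example}

\end{document}
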